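\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CI}{\mathcal I}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[An elementary vanishing proof for automorphisms of graph groups]{An elementary proof of a vanishing theorem for automorphism groups of graph groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aramayona and Mart\'inez-P\'erez proved that if a graph $\Gamma$ satisfies two conditions, (B1) and (B2), then $H^1(G,\Z)=0$ for every finite-index subgroup $G<\Aut(A_\Gamma)$ that contains the Torelli group. We deduce this directly from the Laurence--Servatius generators, by a closest-point argument in finite-dimensional Euclidean space adapted from Shalom and Mimura. The proof does not use the congruence subgroup property, Kazhdan's property (T), or generators for the Torelli group.
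\end{abstract}

\maketitle

\section{Introduction}

Let $A_\Gamma$ be the right-angled Artin group of a finite simplicial graph $\Gamma$. The family of groups $\Aut(A_\Gamma)$ includes $\Aut(F_n)$ and $\GL(n,\Z)$, and a basic question about it is which finite-index subgroups map onto $\Z$. In this note we give a short and elementary proof of the main theorem of Aramayona and Mart\'inez-P\'erez \cite{AMP} on this question.

\subsection{Finite abelianization}
The hypotheses involve the preorder on vertices in which $v\le w$ means $\lk(v)\subset\st(w)$, and the associated equivalence relation $\sim$. Following \cite{AMP}, the graph $\Gamma$ has \emph{property (B)} when it satisfies both of:
\begin{enumerate}
\item[(B1)] any two non-adjacent vertices are equivalent;
\item[(B2)] if $v\le w$ are distinct vertices, then $v\le u\le w$ for some vertex $u\ne v,w$.
\end{enumerate}
Let $\CI A_\Gamma$ be the Torelli group, which consists of the automorphisms acting trivially on $H_1(A_\Gamma,\Z)$. We will prove:

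\begin{theorem}[{\cite[Theorem 1.1]{AMP}}]\label{main}
Suppose that $\Gamma$ has property (B). Then $H^1(G,\Z)=0$ for every subgroup $G$ of finite index in $\Aut(A_\Gamma)$ with $\CI A_\Gamma\subset G$.
\end{theorem}

The proof in \cite{AMP} shows that certain congruence subgroups of $\Aut(A_\Gamma)$ have finite abelianization. It rests on two substantial theorems: Day's generating set for $\CI A_\Gamma$ \cite{Day}, and the solution of the congruence subgroup problem for $\SL(n,\Z)$ \cite{BMS}. One can trade the latter for property (T) of $\Aut(A_\Gamma)/\CI A_\Gamma$ \cite[Theorem 1.3]{AMP}, but this in turn includes Kazhdan's theorem for $\SL(n,\Z)$ \cite{Kazhdan}.

For free groups the theorem is due to Bogopolski and Vikentiev \cite{BV}. Since then $\Aut(F_n)$ has been shown to have property (T) for $n\ge4$, with computer assistance \cite{KNO,KKN,Nitsche}. See \cite{SS} and its references for computer-free proofs in large rank, and \cite{Sale} for results on other graphs. Theorem \ref{main} is not a consequence of property (T) for $\Aut(A_\Gamma)$, however: it applies to $\Aut(F_3)$, which has a finite-index subgroup mapping onto $\Z$ \cite{BV}.

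\subsection{The argument}
The only theorem we quote is that of Laurence and Servatius on generators of $\Aut(A_\Gamma)$. A homomorphism $G\to\Z$ induces an isometric action of $\Aut(A_\Gamma)$ on a Euclidean space, and we show that this action has finite image. By (B1), partial conjugations act trivially. The transvections then satisfy the Steinberg relations, and by (B2) they have finite order. Finiteness follows by choosing a closest pair of points in the fixed sets of some finite abelian subgroups. This last step uses only the relations, so we never have to show that the action factors through a matrix group. That is why both Day's theorem and the arithmetic of $\SL(n,\Z)$ drop out.

The closest-pair argument, Lemma \ref{class}, is adapted from Shalom's parallelogram argument \cite[4.III]{Shalom} and from Mimura's idea of exchanging the two points \cite{Mimura}. These authors prove property (T) for elementary matrix groups, and need relative property (T) to find fixed points and ultraproducts to find a closest pair. Our observation is that in the present setting both come for free. We also minimize over all indices at once, which replaces Mimura's use of a Weyl group element.

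The identities we use are known, and are verified below. The one in Lemma \ref{conj} is that of \cite[Lemma 3.6]{AMP}, an analogue of Putman's crossed lantern relation \cite{Putman}. For those in Lemma \ref{steinberg}, compare \cite{Gersten} and \cite[Lemma 3.8]{AMP}.

\medskip

Section \ref{s:defs} fixes notation, and Section \ref{s:proof} contains the proof.

\section{Definitions}\label{s:defs}

Maps are composed from right to left, and $[a,b]=aba^{-1}b^{-1}$.

\subsection{Graphs and right-angled Artin groups}
The group $A_\Gamma$ has one generator for each vertex of $\Gamma$, and its defining relations say that adjacent vertices commute. We write $\lk(v)$ for the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$. The relation $\le$ above is reflexive and transitive (see \cite{CV}), and $v\sim w$ means $v\le w\le v$.

\subsection{Automorphisms of right-angled Artin groups}
By Laurence \cite{Laurence} and Servatius \cite{Servatius}, the following automorphisms generate $\Aut(A_\Gamma)$. In the last three, vertices that are not mentioned are fixed.
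\begin{itemize}
\item \emph{Graphic automorphisms}, induced by symmetries of $\Gamma$.
\item \emph{Inversions} $v\mapsto v^{-1}$.
\item \emph{Transvections} $t_{vw}\colon v\mapsto vw$, for distinct vertices $v\le w$.
\item \emph{Partial conjugations} $c_{w,Y}\colon y\mapsto w^{-1}yw$ for all $y\in Y$, where $Y$ is a connected component of $\Gamma-\st(w)$.
\end{itemize}
Partial conjugations clearly belong to $\CI A_\Gamma$.

For distinct $v\le w$ there is also the automorphism $s_{vw}\colon v\mapsto wv$. If $v$ and $w$ are adjacent, then $s_{vw}=t_{vw}$. If they are not, then $\{v\}$ is a component of $\Gamma-\st(w)$; we abbreviate $c_{w,\{v\}}$ to $c_{w,v}$, and we have
\begin{equation}\label{leftright}
t_{vw}=s_{vw}\,c_{w,v}.
\end{equation}

Let $\SAut^0(A_\Gamma)$ be the subgroup generated by the transvections and the partial conjugations. Graphic automorphisms and inversions generate a finite group, which permutes the elements $t_{vw}^{\pm1}$, $s_{vw}^{\pm1}$, $c_{w,Y}^{\pm1}$ by conjugation and so normalizes $\SAut^0(A_\Gamma)$. Hence $\SAut^0(A_\Gamma)$ has finite index in $\Aut(A_\Gamma)$.

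\subsection{Euclidean isometries}
All Euclidean spaces are finite-dimensional. Isometries are affine maps, and taking linear parts is a homomorphism whose kernel is the group of translations. The fixed set of a finite group of isometries is an affine subspace, which is non-empty because it contains the barycentre of any orbit.

\section{Proof of Theorem \ref{main}}\label{s:proof}

We will deduce the theorem from the following statement about actions.

\begin{proposition}\label{finite}
Suppose that $\Gamma$ has property (B). Let $\Aut(A_\Gamma)$ act by isometries on a Euclidean space $E$, in such a way that some finite-index subgroup containing $\CI A_\Gamma$ acts by translations. Then the image $Q$ of $\Aut(A_\Gamma)$ in $\Isom(E)$ is finite.
\end{proposition}

We keep these hypotheses for the next three lemmas. Let $T$ be the normal subgroup of translations in $Q$, and let $m=[Q:T]<\infty$. Then $T$ is torsion-free abelian, and it contains all $m$-th powers in $Q$ and the images of all partial conjugations.

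\begin{lemma}\label{conj}
Every partial conjugation acts trivially on $E$.
\end{lemma}

\begin{proof}
Given $c_{w,Y}$, choose $v\in Y$. By (B1) we have $v\sim w$. Thus $Y=\{v\}$, and $c_{v,w}$ and $t_{vw}$ are defined. On the subgroup $\langle v,w\rangle$, the maps $c_{v,w}$ and $c_{w,v}$ are conjugation by $v$ and by $w$ respectively. It follows that
\[
t_{vw}^m\,c_{v,w}\,t_{vw}^{-m}=c_{w,v}^m\,c_{v,w},
\]
since both sides send $x\in\langle v,w\rangle$ to $(vw^m)^{-1}x(vw^m)$ and fix the other vertices. Now $t_{vw}^m$ and $c_{v,w}$ act by translations, which commute, so $c_{w,v}^m$ acts trivially. As $c_{w,v}$ acts by a translation, it acts trivially too.
\end{proof}

For distinct $v\le w$, let $e_{vw}\in Q$ be the image of $t_{vw}$. By Lemma \ref{conj} and \eqref{leftright}, it is also the image of $s_{vw}$.

\begin{lemma}\label{steinberg}
The following relations hold whenever their left-hand sides are defined:
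\begin{enumerate}
\item[(S1)] $[e_{uv},e_{xy}]=1$ if $v\ne x$ and $y\ne u$;
\item[(S2)] $[e_{vw},e_{uv}]=e_{uw}$ if $u\ne w$;
\item[(S3)] $e_{vw}^{m^2}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (S1), the automorphisms $t_{uv}$ and $s_{xy}$ commute. Indeed, both composites are given by $u\mapsto uv$, $x\mapsto yx$ if $u\ne x$, and by $u\mapsto yuv$ if $u=x$.

For (S2), we have $t_{vw}t_{uv}=t_{uv}t_{uw}t_{vw}$, as both sides are given by $u\mapsto uvw$, $v\mapsto vw$. Hence $[e_{vw},e_{uv}]=e_{uv}e_{uw}e_{uv}^{-1}$, which equals $e_{uw}$ by (S1).

For (S3), use (B2) to choose $u\ne v,w$ with $v\le u\le w$. The commutator $e_{vw}=[e_{uw},e_{vu}]$ commutes with $e_{uw}$ and $e_{vu}$ by (S1). Therefore $e_{vw}^{m^2}=[e_{uw}^m,e_{vu}^m]$, and this is a commutator of two translations.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{class}
For each equivalence class $X$ of vertices, the group $Q_X=\langle e_{ij}\mid i,j\in X,\ i\ne j\rangle$ is finite.
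\end{lemma}

\begin{proof}
The group is trivial if $|X|=1$, and (B2) excludes $|X|=2$, so assume $|X|\ge3$. It suffices to find a point fixed by $Q_X$, for then $Q_X\cap T=1$. All indices below lie in $X$.

By (S1) and (S3), the row and column groups
\[
R_i=\langle e_{il}\mid l\ne i\rangle,\qquad C_i=\langle e_{li}\mid l\ne i\rangle
\]
are finite abelian groups. Consider the triples $(i,p,q)$ in which $p\in E$ is fixed by $R_i$ and $q\in E$ is fixed by $C_i$. For each $i$, the differences $p-q$ form a non-empty affine subspace $D_i$ of the space of translation vectors, and $D_i$ has a unique shortest vector. In particular, $\|p-q\|$ attains a minimum over all triples, with $i$ allowed to vary. Call a triple \emph{minimal} if it attains this minimum.

\smallskip
\noindent\emph{Claim. If $(i,p,q)$ is minimal and $i,j,k$ are distinct, then $g=e_{jk}$ fixes $p$ and $q$.}
\smallskip

By (S1) and (S2), we have $[g,e_{il}]\in\{1,e_{ik}\}$ and $[e_{li},g]\in\{1,e_{ji}\}$ for all $l\ne i$. Thus $g$ normalizes the finite groups $R_i$ and $C_i$, and so preserves their fixed sets. The vector $gp-gq$ therefore lies in $D_i$. It has the same length as the shortest vector $p-q$, so the two are equal. Put
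\[
z=gp-p=gq-q.
\]
Since $e_{ik}$ fixes $p$ and $gp$, its linear part fixes $z$. Since $e_{ji}$ fixes $q$ and $gq$, its linear part fixes $z$ as well. Hence so does the linear part of $g=[e_{ik},e_{ji}]$, and $g^rp=p+rz$ for all $r\ge0$. But $g$ has finite order, so $z=0$. This proves the claim.

\smallskip

Let $(i,p,q)$ be minimal and let $l\ne i$. Each generator of $C_l$ is either $e_{il}\in R_i$ or is covered by the claim, so $C_l$ fixes $p$. Each generator of $R_l$ is either $e_{li}\in C_i$ or is covered by the claim, so $R_l$ fixes $q$. We conclude that
\[
(i,p,q)\text{ is minimal}\quad\Longrightarrow\quad(l,q,p)\text{ is minimal for every }l\ne i.
\]
Given any $k\in X$, choose $l\ne i,k$ and apply this twice: the triple $(k,p,q)$ is minimal. So $p$ is fixed by every $R_k$, and these groups generate $Q_X$.
\end{proof}

It remains to account for the transvections between different classes.

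\begin{proof}[Proof of Proposition \ref{finite}]
Let $h(v)$ be the number of vertices $u\le v$, and call $h(w)-h(v)$ the \emph{height} of the generator $e_{vw}$. It is non-negative, and is zero exactly when $v\sim w$. Let $N_r$ be the subgroup generated by the $e_{vw}$ of height at least $r$. By Lemma \ref{conj}, $N_0$ is the image of $\SAut^0(A_\Gamma)$, so it has finite index in $Q$.

Relations (S1) and (S2) cover all pairs of generators except the pairs $e_{vw},e_{wv}$, in which both heights are zero. For every other pair, the commutator is either trivial or, up to inversion, a generator whose height is the sum of the two heights.

We show by descending induction that $N_r$ is finite and normal in $N_0$ for all $r\ge1$. For large $r$ it is trivial. If the assertion holds for $r+1$, then $N_r/N_{r+1}$ is abelian by the previous paragraph, and hence finite by (S3). So $N_r$ is finite. Each generator of $N_0$ conjugates $N_r$ into itself, and therefore onto itself.

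Finally, $N_0/N_1$ is generated by the images of the groups $Q_X$. These are finite by Lemma \ref{class}, and they commute with one another by (S1). Thus $N_0$ is finite, and so is $Q$.
\end{proof}

The theorem now follows from the standard construction of an induced action.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi\colon G\to\Z$ be a homomorphism. The normal core of $G$ has finite index and contains $\CI A_\Gamma$, and if $\varphi$ vanishes on it then $\varphi=0$. We may therefore assume that $G$ is normal. Set
\[
E=\{f\colon\Aut(A_\Gamma)\to\R\mid f(g\alpha)=\varphi(g)+f(\alpha)\text{ for all }g\in G\text{ and all }\alpha\}.
\]
Evaluation at coset representatives identifies $E$ with $\R^d$, where $d$ is the index of $G$. The resulting Euclidean metric,
\[
\|f-f'\|^2=\sum_{G\alpha}\bigl(f(\alpha)-f'(\alpha)\bigr)^2,
\]
does not depend on the representatives. Hence $(\beta f)(\alpha)=f(\alpha\beta)$ defines an isometric action of $\Aut(A_\Gamma)$ on $E$. For $g\in G$ we have
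\begin{equation}\label{translation}
(gf)(\alpha)=f(\alpha)+\varphi(\alpha g\alpha^{-1}),
\end{equation}
so $g$ acts by a translation. By Proposition \ref{finite} this translation has finite order, and so it is trivial. Taking $\alpha=1$ gives $\varphi(g)=0$.
\end{proof}

\begin{remark}
Condition (B1) was used only in Lemma \ref{conj}. If $\varphi$ vanishes on $\CI A_\Gamma$, then the conclusion of that lemma is immediate from \eqref{translation}. The same proof therefore shows that, under (B2) alone, no finite-index subgroup of $\Aut(A_\Gamma)/\CI A_\Gamma$ maps onto $\Z$. This is the implication i) $\Rightarrow$ iii) of \cite[Theorem 1.3]{AMP}.
\end{remark}

\end{document}
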